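\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{definition*}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qa}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title{Round Parts of Nef Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the semi-algebraic convex cones of polyhedral type: each is the direct sum of a polyhedral cone and a symmetric cone. We also show that the nef cone of a Calabi--Yau variety satisfying the Morrison--Kawamata conjecture is cut out by its rational curves and finitely many symmetric cones.
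\end{abstract}

\maketitle

\section{Introduction}

This paper determines which semi-algebraic cones have a polyhedral reduction theory. Let $V$ be a real vector space with a lattice $L$, let $C\subset V$ be an open convex cone containing no line, and let $\Gamma\subset\GL(L)$ preserve $C$. Following Looijenga \cite{LOO}, the pair $(C,\Gamma)$ is of \emph{polyhedral type} if $C\subset\Gamma\cdot\Pi$ for a cone $\Pi$ spanned by finitely many vectors of $\ol C\cap L$. Further definitions are in \S2.

\begin{thm}\label{tame}
For $(C,\Gamma)$ of polyhedral type, the following are equivalent.
\begin{enumerate}
\item $C$ is semi-algebraic.
\item $C$ is definable in some o-minimal expansion of the real field.
\item The group $\Aut(C)\subset\GL(V)$ has finitely many connected components.
\item $C=C'\oplus C''$ for a rational splitting $V=V'\oplus V''$, where $C'$ is rational polyhedral and $C''$ is a symmetric cone such that the Lie algebra of $\Aut(C'')$ is defined over $\Q$.
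\end{enumerate}
\end{thm}

Ash \cite[Ch.~II]{AMRT}, extending Minkowski and Voronoi, showed that every cone as in (4) is of polyhedral type for its group of integral automorphisms. Theorem \ref{tame} is the converse. When $\Gamma$ is cocompact on the projectivisation of $C$, the symmetry of $C$ follows from theorems of Vey \cite{VEY} and Benoist \cite{BEN}, and the examples of Vinberg--Kac \cite{VK} show that some tameness must be assumed. In general the quotient need not be compact, or even of finite volume.

Many cones of polyhedral type have infinitely many faces, and only a part of the boundary is algebraic. The next theorem describes such a part.

\begin{thm}\label{round}
Let $(C,\Gamma)$ be of polyhedral type, and let $P$ be a $\Gamma$-invariant form with rational coefficients which is positive and log-concave on $C$. Suppose that an irreducible real factor $\phi$ of $P$ vanishes on a non-empty open subset of $\partial C$. Then there is a rational subspace $W\subset V$ such that
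\begin{enumerate}
\item the image of $C$ in $V/W$ is a symmetric cone $O$;
\item $\phi$ is, up to a scalar, the determinant of an irreducible summand of $O$;
\item the stabiliser of $W$ in $\Gamma$ maps onto an arithmetic subgroup of $\Aut(O)$.
\end{enumerate}
\end{thm}

Passing to a quotient cannot be avoided. For example, let $C$ consist of the pairs $(q,t)$, where $q$ is a positive definite quadratic form in $r\ge2$ variables and $t+q(v)>0$ for all non-zero $v\in\Z^r$, and take $\Gamma=\GL_r(\Z)$ and $P=\det q$.

The cone conjecture of Morrison \cite{MOR} and Kawamata \cite{KAW2}, extended to pairs by Totaro \cite{TOT}, implies that the ample cone of a Calabi--Yau pair is of polyhedral type for the automorphism group. The nef cone of such a pair is locally polyhedral at big classes \cite{KAW1,WIL}. The rest of its boundary lies on the hypersurface $D^n=0$, where the cone theorem gives no information. Theorem \ref{round} applies to this remaining part.

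\begin{thm}\label{CY}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair with $K_X+\Delta\equiv0$ whose nef cone satisfies the cone conjecture. There are finitely many rational quotient maps $\pi_j:N^1(X)_\R\to E_j$, each carrying the ample cone onto a symmetric cone $O_j$, with the following property. A class $D$ is nef if and only if $D\cdot R\ge0$ for every rational curve $R\subset X$ and $\pi_j(D)\in\ol{O_j}$ for every $j$.
\end{thm}

For K3 surfaces this description is due to Kov\'acs \cite{KOV}, who showed that the cone of curves is either circular or has no circular part. For hyperk\"ahler manifolds see Huybrechts \cite{HUY} and Boucksom \cite{BOU}, and for abelian varieties, whose ample cones are symmetric, see Prendergast-Smith \cite{PS}. Those results need no conjecture, but each starts from a given quadratic form or algebra. Here the symmetric cones have to be constructed. Theorems \ref{tame} and \ref{round} are unconditional. Theorem \ref{CY} assumes the cone conjecture for $(X,\Delta)$, of which we prove no new case.

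The proofs begin by showing that $\Gamma$ contracts a general boundary point into a rational subspace. An invariant algebraic piece of the boundary then leaves room for only one invariant polynomial, so that the Zariski closure of $\Gamma$, together with the scalars, has an open orbit. Benoist \cite{BEN} also passes through an open orbit, which he obtains from cocompactness. To show that the image of $C$ fills this orbit we use the method of thickening lattice points, due to Margulis (see \cite{EM}).

Background is collected in \S2. The contraction lemma is proved in \S3 and applied to invariant hypersurfaces in \S4. Theorems \ref{tame} and \ref{round} are proved in \S5 and \S6, and Theorem \ref{CY} is deduced in \S7.

\section{Conventions and background}

\subsection{Cones}

A \emph{proper cone} is a non-empty open convex cone containing no line. The group $\Aut(C)$ acts properly on a proper cone $C$. The characteristic function $\chi_C(x)=\int_{C^*}e^{-\ell(x)}d\ell$, where $C^*$ is the dual cone, satisfies $\chi_C(gx)=|\det g|^{-1}\chi_C(x)$ for $g\in\Aut(C)$ and tends to infinity at $\partial C$ (\cite{FK}, Ch.~I). So a subgroup of $\Aut(C)$ of determinant one has no open orbit in $C$, and none of its orbits in $C$ accumulates at $0$.

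\begin{lemma}\label{dense}
If $K\supset C$ is closed and convex, and its interior misses a dense subset of $\partial C$, then $K=\ol C$.
\end{lemma}

\begin{proof}
Otherwise the interior of $K$ is a connected open set containing both $C$ and points outside $\ol C$. It then meets $\partial C$ in a non-empty open subset.
\end{proof}

\subsection{Walls}

A \emph{form} is a non-zero homogeneous polynomial. The \emph{vertex} of a form $\phi$ is the subspace $V_\phi=\{v:\partial_v\phi=0\}$. It is contained in the vertex of each factor of $\phi$. For real $\phi$ we write $\pi_\phi:V\to V/V_\phi$ for the projection.

A \emph{wall} of a proper cone $C$ is an irreducible real form $\phi$ vanishing on a non-empty open subset of $\partial C$. A \emph{wall point} is a point $x\in\partial C$ with $d\phi_x\ne0$ near which $\partial C$ coincides with $\{\phi=0\}$. Near such a point $C$ is one side of $\{\phi=0\}$, and $\ker d\phi_x$ is a supporting hyperplane. Wall points are dense in any open subset of $\partial C$ on which $\phi$ vanishes. A wall is absolutely irreducible, and it divides every polynomial that vanishes on a non-empty open set of its wall points. A semi-algebraic proper cone has finitely many walls, and their wall points are dense in its boundary.

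\begin{lemma}\label{walls}
If $\phi$ is a wall of $C$, then $\pi_\phi(C)$ is a proper cone. If the wall points of a set $\mathcal W$ of walls are dense in $\partial C$, then
$$\ol C=\bigcap_{\phi\in\mathcal W}\pi_\phi^{-1}\big(\ol{\pi_\phi(C)}\big),\qquad \bigcap_{\phi\in\mathcal W}V_\phi=0 .$$
\end{lemma}

\begin{proof}
If $d\phi_x(v)=0$ at all wall points $x$ of $\phi$, then $\phi$ divides $\partial_v\phi$, and so $v\in V_\phi$. Thus these supporting functionals span the dual of $V/V_\phi$, which gives the first assertion. The first equality follows from Lemma \ref{dense}, and it implies the second.
\end{proof}

\subsection{Symmetric cones}\label{symm}

A proper cone is \emph{symmetric} if it is homogeneous and self-dual. We recall some facts from \cite{FK}. A symmetric cone is a direct sum of irreducible ones, and the identity component $\Aut^0$ of its group is the product of those of the summands.

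An irreducible symmetric cone $O$ is the positive cone of a simple Euclidean Jordan algebra $E$ of some rank $r$. The group $\Aut^0(O)$ is absolutely irreducible on $E$, the only proper cones it preserves are $\pm O$, and up to scalars its only irreducible semi-invariant form is the determinant, of degree $r$. We have $\det(x+y)>\det x$ for $x\in O$ and $0\neq y\in\ol O$. If $r=1$ then $O$ is a half-line. If $r\ge2$ then the Lie algebra of $\Aut(O)$ is the sum of the scalars and a non-compact simple algebra.

The extreme rays of $\ol O$ are spanned by the primitive idempotents $c$. Let $b_c(t)$ act by $e^{t},e^{t/2},1$ on the Peirce spaces of $c$ with eigenvalues $1,\frac12,0$. This is a one-parameter subgroup of $\Aut(O)$.

\begin{thm}\label{KV}
Let $H\subset\GL(E)$ be a reductive real algebraic group such that $H(\R)^0$ acts transitively on a proper cone $O$. Then $O$ is symmetric and $H(\R)^0=\Aut^0(O)$.
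\end{thm}

The first assertion is due to Koszul \cite{KOS} and Vinberg \cite{VIN}. For the second, choose a Cartan involution of $\Aut^0(O)$ preserving $H$ \cite{MOS}. By transitivity the Lie algebra of $H$ contains its $(-1)$-eigenspace, and this generates the Lie algebra of $\Aut(O)$.

\subsection{The group $G$}\label{group}

From now on $(C,\Gamma)$ is of polyhedral type, and $\Pi$ is spanned by non-zero vectors $v_1,\dots,v_s\in\ol C\cap L$. We may replace $\Gamma$ by a subgroup of finite index, at the cost of replacing $\Pi$ by a sum of finitely many translates. So we assume that the Zariski closure $G$ of $\Gamma$ is connected and that $\Gamma\subset G^+:=G(\R)^0$. Put $\widetilde G=\G_m\cdot G$.

The group $G$ is defined over $\Q$. It has no non-trivial character over $\Q$, because the values of such a character on $\Gamma$ have bounded denominators and hence are $\pm1$. Thus $G$ has determinant one on every rational subquotient of $V$, and a semi-invariant form with rational coefficients is invariant. Since $G$ is connected, the factors of a semi-invariant form are semi-invariant.

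\begin{lemma}\label{norm}
Let $W$ be a rational $G$-invariant subspace. If $V/W$ carries a non-constant semi-invariant complex form, then it carries an invariant form which is rational and irreducible over $\Q$.
\end{lemma}

\begin{proof}
The space of semi-invariants of given degree and character is defined over $\Qa$. Take a non-zero member over a number field, multiply its Galois conjugates together, and choose a $\Q$-irreducible factor.
\end{proof}

\section{Contracting boundary points}

\begin{lemma}\label{contract}
Let $x\in\ol C$. There are finitely many non-zero vectors $u_i\in\ol C\cap L$ (possibly none), numbers $a_i>0$, and a sequence $\gamma_k\in\Gamma$ such that $w=\sum a_iu_i$ satisfies
$$x-w\in\ol C,\qquad \gamma_kx\to w .$$
Every hyperplane supporting $C$ at $x$ contains all the $u_i$.
\end{lemma}

\begin{proof}
Fix $y\in C$ and write
$$x+y/k=\sum_{i=1}^s a_{ki}\,\delta_kv_i,\qquad a_{ki}\ge0,\quad \delta_k\in\Gamma .$$
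Some linear form dominates the norm on $\ol C$, so each term on the right is bounded. As the $\delta_kv_i$ are non-zero lattice vectors, the $a_{ki}$ are bounded too. Pass to a subsequence on which $a_{ki}\to a_i$. If $a_i>0$ then $\delta_kv_i$ is bounded, so we may assume that it is a constant vector $u_i$. With $w=\sum_{a_i>0}a_iu_i$, the vector $x-w$ is the limit of the sum of the remaining terms, and so lies in $\ol C$. Moreover
$$\delta_k^{-1}(x-w)+\delta_k^{-1}y/k=\sum_i(a_{ki}-a_i)v_i\to0 .$$
Both terms on the left lie in $\ol C$, so $\delta_k^{-1}(x-w)\to0$. Let $\delta$ be one member of the subsequence. Then $\gamma_k=\delta\delta_k^{-1}$ fixes $w$, and $\gamma_kx\to w$. The last assertion holds because $x-a_iu_i\in\ol C$.
\end{proof}

For $x\in\ol C$ let $\langle x\rangle$ be the span of the face of $x$, that is, the space of $v$ such that $x\pm\epsilon v\in\ol C$ for some $\epsilon>0$.

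\begin{cor}\label{unstable}
Suppose that $G^+$ preserves $C$, and that $\langle x\rangle$ contains no non-zero rational $G$-invariant subspace. Then $0$ lies in the closure of $G^+x$.
\end{cor}

\begin{proof}
For a rational vector $v\ne0$ the span of $\Gamma v$ is rational and invariant. Hence the condition $g^{-1}v\in\langle x\rangle$ defines a proper subvariety of $G$. Choose $g\in G^+$ outside these countably many subvarieties and apply Lemma \ref{contract} to $gx$. Any $u_i$ would lie in $\langle gx\rangle=g\langle x\rangle$, so there are none, and $\gamma_kgx\to0$.
\end{proof}

\section{Invariant walls}\label{inv}

Let $\phi$ be a $G$-semi-invariant wall of $C$. In this section $W$ denotes the span of the rational vectors in $V_\phi$, which is $G$-invariant, and $V_1=V/W$.

Call a wall point $x$ of $\phi$ \emph{general} if $d\phi_x(v)\neq0$ for every rational $v\notin W$. For such $v$ the form $\partial_v\phi$ is not divisible by $\phi$, so by Baire's theorem general points are dense among the wall points of $\phi$. For general $x$, Lemma \ref{contract} gives $\gamma_k\in\Gamma$ with
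\begin{equation}\label{limit}
\gamma_kx\to w\in W\cap\ol C .
\end{equation}

\begin{prop}\label{prehom}
There is an invariant form $f$ on $V_1$, rational and irreducible over $\Q$, which is divisible by $\phi$ and has vertex $0$ in $V_1$. The group $\widetilde G$ has a Zariski dense orbit in $V_1$, and every irreducible semi-invariant complex form on $V_1$ divides $f$.
\end{prop}

\begin{proof}
Lemma \ref{norm} gives a $\Q$-irreducible invariant form $f$ on $V_1$. If $p$ is any non-constant invariant form on $V_1$ and $x$ is general, then $p(x)=p(w)=0$ by \eqref{limit}. Hence $\phi$ divides $p$. So any two $\Q$-irreducible invariant forms have a common factor and are proportional. It follows that every rational semi-invariant form on $V_1$ is a scalar multiple of a power of $f$.

A $\widetilde G$-invariant rational function over $\Q$ is a quotient of coprime semi-invariant forms of equal degree, and is therefore constant. By Rosenlicht's theorem (\cite{PV}, \S2.3) there is a dense orbit. Its complement is defined over $\Q$. The zero set of an irreducible semi-invariant form $\psi$ is a component of this complement, so $\psi$ can be scaled to have algebraic coefficients. The product of its conjugates is then a scalar multiple of a power of $f$, so $\psi$ divides $f$. Finally, the vertex of $f$ is a rational subspace of $V_\phi/W$, and hence is $0$.
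\end{proof}

\begin{lemma}\label{quot}
Let $\psi$ be an absolutely irreducible real factor of $f$, and suppose that $G^+$ preserves a proper cone $O$ in $E=V/V_\psi$. Then $O$ is an irreducible symmetric cone, and $\R_{>0}\cdot G^+$ maps onto $\Aut^0(O)$.
\end{lemma}

\begin{proof}
The irreducible complex factors of $f$ are Galois conjugate, so their vertices have the same dimension. By Proposition \ref{prehom}, therefore,
\begin{equation}\label{min}
\text{no proper quotient of $E$ carries a non-constant semi-invariant form.}
\end{equation}
Let $H$ be the image of $\widetilde G$ in $\GL(E)$. By the same proposition $H(\R)^0$ has an open orbit in $O$. The action is proper, so this orbit is also closed in $O$ and equals $O$. In particular $O$ is semi-algebraic.

Suppose that the unipotent radical $R$ of $H$ is non-trivial. It fixes a non-zero vector of the closed dual cone. Indeed, if $\xi$ is central in the Lie algebra of $R$ and $\ell\ne0$ lies in that cone, then the leading coefficient of the polynomial $t\mapsto e^{t\xi}\ell$ lies in the cone and is killed by $\xi$. One continues by induction on the subcone killed by $\xi$. Let $M\subset E^*$ be the span of the $R$-fixed vectors of the closed dual cone. It is $H$-invariant, and $0\ne M\ne E^*$. The image of $O$ in the quotient $M^*$ of $E$ is an invariant semi-algebraic proper cone. Its walls are semi-invariant, contrary to \eqref{min}.

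So $H$ is reductive and Theorem \ref{KV} applies. The determinant of each summand of $O$ is semi-invariant, so by \eqref{min} there is only one summand.
\end{proof}

\section{Proof of the classification}

We now prove Theorem \ref{tame}. The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are clear. Under (2) the set $\Aut(C)$ is definable, which gives (3). So assume (3). Put $H=\Aut^0(C)$; we may suppose that $\Gamma\subset H$.

\begin{lemma}\label{manywalls}
The wall points of the semi-invariant walls are dense in $\partial C$.
\end{lemma}

\begin{proof}
Let $x\in\partial C$, and let $\ell\ne0$ be a functional with $\ell(x)=0$ and $\ell\ge0$ on $C$. Put $W'=\bigcap_{h\in H}\ker(\ell\circ h)$, and let $W$ be the span of the rational vectors in $W'$. Both subspaces are $G$-invariant, and the image of $C$ in $V/W'$ is a proper cone.

The Lie algebra of $H$ and that of its Zariski closure have the same derived algebra (\cite{BOR}, Corollary 7.9). Hence the derived group $G^{\rm der}$ satisfies $G^{\rm der}(\R)^0\subset H$. It acts on $V/W'$ with determinant one, so it has no dense orbit there. Having no characters, it fixes a non-constant form by Rosenlicht's theorem. The commutative group $G/G^{\rm der}$ has an eigenvector among the fixed forms of that degree. Lemma \ref{norm} now gives a non-constant rational invariant form $p$ on $V/W$.

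For a dense set of $h\in H$, the functional $\ell\circ h^{-1}$ kills no rational vector outside $W$. Since it supports $C$ at $hx$, Lemma \ref{contract} shows that $p(hx)=0$. By continuity $p(x)=0$. Thus $\partial C$ is covered by the zero sets of countably many irreducible semi-invariant real forms, and Baire's theorem gives the result.
\end{proof}

\begin{lemma}
The group $G^+$ preserves $C$.
\end{lemma}

\begin{proof}
Fix $y\in C$ and let $\rho(z)=\min\{t:z+ty\in\ol C\}$. This function is convex and Lipschitz, and $\ol C=\{\rho\le0\}$. Let $\xi$ lie in the Lie algebra of $G^+$. For a dense set of $z$, the point $x=z+\rho(z)y$ is a wall point of a semi-invariant wall $\phi$. There $\rho$ is smooth, $d\rho_z$ is proportional to $d\phi_x$, and $d\phi_x(\xi x)=0$. So, for a constant $\kappa$,
$$d\rho_z(\xi z)=-\rho(z)\,d\rho_z(\xi y)\le\kappa|\rho(z)| .$$
For arbitrary $z$, take points $z'=z+t\xi z+o(t)$ of this dense set with $t\to0^+$, and use the inequality $\rho(z')-\rho(z)\le d\rho_{z'}(z'-z)$. This gives the same bound for the one-sided derivative of $\rho$ at $z$ in the direction $\xi z$. By Gronwall's inequality, $\rho(z)\le0$ implies $\rho(e^{t\xi}z)\le0$ for $t\ge0$.
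\end{proof}

By Lemmas \ref{walls} and \ref{quot}, $\pi_\phi(C)$ is an irreducible symmetric cone for each semi-invariant wall $\phi$, and $V/V_\phi$ is absolutely irreducible under $G$. By Lemmas \ref{walls} and \ref{manywalls} the $V_\phi$ have trivial intersection. So $V$ is semi-simple, with isotypic decomposition
$$V=\bigoplus_\tau E_\tau\otimes M_\tau ,$$
where each $E_\tau$ carries an invariant irreducible symmetric cone $O_\tau$, unique up to sign. Each $\pi_\phi$ is the projection to one summand followed by $1\otimes\lambda$ for some $\lambda\in M_\tau^*$. We choose the sign of $\lambda$ so that $\pi_\phi(C)=O_\tau$, and let $\Lambda_\tau\subset M_\tau^*$ be the set of functionals that occur. Lemma \ref{walls} then reads
$$\ol C=\bigoplus_\tau\big\{x\in E_\tau\otimes M_\tau:\ (1\otimes\lambda)x\in\ol{O_\tau}\ \text{ for all }\lambda\in\Lambda_\tau\big\}.$$
Let $P_\tau\subset M_\tau$ be the closed cone on which all $\lambda\in\Lambda_\tau$ are non-negative. It contains no line. If $\ell$ lies in the closed dual cone of $O_\tau$, then $\ell\otimes1$ maps the $\tau$-summand of $\ol C$ into $P_\tau$. In particular $P_\tau$ has non-empty interior.

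\begin{lemma}
If $E_\tau$ is not the trivial representation, then $\dim M_\tau=1$.
\end{lemma}

\begin{proof}
Let $T$ be the Galois orbit of $\tau$. The spaces $M_\sigma$, $\sigma\in T$, have a common dimension, and $\bigoplus_{\sigma\in T}E_\sigma\otimes M_\sigma$ is rational. Hence $G$ has determinant one on $\bigoplus_{\sigma\in T}E_\sigma$, and
\begin{equation}\label{stable}
\text{no $G^+$-orbit in $\textstyle\bigoplus_{\sigma\in T}O_\sigma$ accumulates at $0$.}
\end{equation}
Suppose that $\dim M_\tau\ge2$, so that each $P_\sigma$ has at least two extreme rays.

Assume first that $T=\{\tau\}$. Then $\dim E_\tau>1$, so the unit of the Jordan algebra is a sum of two non-zero orthogonal idempotents $c_1,c_2$. Let $m_1,m_2$ span distinct extreme rays of $P_\tau$, and put
$$x=c_1\otimes m_1+c_2\otimes m_2\in\ol C .$$
An irreducible submodule of $\langle x\rangle$ has the form $E_\tau\otimes m$. From $x\pm\epsilon c_i\otimes m\in\ol C$ we get $m_i\pm\epsilon m\in P_\tau$, so $m$ is proportional to both $m_1$ and $m_2$. Thus there is no such submodule, and $G^+x$ accumulates at $0$ by Corollary \ref{unstable}. Applying $1\otimes\mu$, where $\mu(m_1)=\mu(m_2)=1$, we find that the orbit of $c_1+c_2\in O_\tau$ does so too. This contradicts \eqref{stable}.

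Now assume that $|T|\ge2$. Choose $y_\sigma\in O_\sigma$ and extreme vectors $m_\sigma$ of $P_\sigma$, and put $x=\sum_{\sigma\in T}y_\sigma\otimes m_\sigma$. Applying the maps $\ell\otimes1$ shows that $\langle x\rangle=\bigoplus_{\sigma\in T} E_\sigma\otimes m_\sigma$. A non-zero rational submodule of this space involves every $\sigma\in T$, and so is the whole space. Consider two choices of the rays $m_\sigma$ which differ for exactly one $\sigma$. The two resulting spaces cannot both be rational, since their intersection is non-zero and omits that $\sigma$. So Corollary \ref{unstable} applies to one of the two choices, again contradicting \eqref{stable}.
\end{proof}

Let $V'=V^G$ and let $V''$ be its invariant complement. Both are rational. We have shown that $C=C'\oplus C''$, where $C''$ is the sum of the $O_\tau$ with $\tau$ non-trivial. As $\Gamma$ acts trivially on $V'$, the cone $\ol{C'}$ is the projection of $\Pi$, and so is rational polyhedral. By Lemma \ref{quot}, the Lie algebra of $\Aut(C'')$ is the direct sum of the restrictions of the Lie algebra of $\widetilde G$ to the spaces $E_\tau\subset V''$. The Galois group permutes these, so the sum is defined over $\Q$. This proves Theorem \ref{tame}. \qed

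\section{Proof of the theorem on round parts}

Let $P$ and $\phi$ be as in Theorem \ref{round}. Since $\phi$ divides $P$, it is a semi-invariant wall, and we take $W$, $V_1$ and $f$ from \S\ref{inv}. Write $C_1$, $L_1$, $\Pi_1$, $\Gamma_1$, $G_1$ for the images of $C$, $L$, $\Pi$, $\Gamma$, $G$ in $V_1$ or $\GL(V_1)$. We do not yet know that $G^+$ preserves any proper cone.

\subsection{Construction of the symmetric cone}

As $P$ is rational and shares a factor with $f$, we have $P=f^mQ$ with $m\ge1$ and $Q$ an invariant form prime to $f$. In particular $f$ has no zero on $C_1$. We choose signs so that $f$ and $\phi$ are positive there. Put $F=-\log|f|$ and $h=\Hess F$.

\begin{lemma}\label{semidef}
The form $h_z$ is positive semi-definite for all $z\in C_1$.
\end{lemma}

\begin{proof}
Choose a general wall point $x$ with $Q(x)\ne0$, and let $w$ be as in \eqref{limit}. Then $Q(w)=Q(x)\ne0$. Regard $F$ as a function on $V$. For $z\in C$ and $t>0$ we have $w+tz\in C$, and since $w\in W$,
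$$0\le-(\Hess\log P)_{w+tz}=mt^{-2}h_z-(\Hess\log|Q|)_{w+tz}.$$
The last term stays bounded as $t\to0$.
\end{proof}

By Proposition \ref{prehom}, some point of $C_1$ has an open orbit $O$ under $\R_{>0}\cdot G^+$. This group preserves $h$, so $h$ is semi-definite and of constant rank on $O$. The next proof follows the argument of Hartman--Nirenberg \cite{HN} on complete nullity foliations.

\begin{lemma}
The form $h$ is positive definite on $O$.
\end{lemma}

\begin{proof}
The fibres of a gradient map of constant rank are locally affine subspaces, parallel to the kernel of the Hessian \cite{HN}. So if $u$ is a smooth local section of $\ker h$, then for small $t$
\begin{equation}\label{leaf}
dF_{z+tu(z)}=dF_z,\qquad \ker h_z\subset\ker h_{z+tu(z)} .
\end{equation}
Euler's identity gives $dF_z=-h_z(z,\cdot)$, so $dF_z(u(z))=0$, and $f$ is constant on the line $z+\R u(z)$. Thus $dF$ and $h$ are polynomial along this line, and \eqref{leaf} holds for all real $t$.

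Differentiate the first identity in $z$. If $A$ is the derivative of $u$ at $z$, and we regard $h$ as a map $V_1\to V_1^*$, we get
$$h_{z+tu(z)}\circ(1+tA)=h_z .$$
The term of order one in $t$ shows that $h_z\circ A$ is symmetric. So $A$ induces an endomorphism of $V_1/\ker h_z$ which is self-adjoint for a positive definite form. If it had an eigenvector $v$ with eigenvalue $\lambda\ne0$, then taking $t=-1/\lambda$ would give $h_zv=0$, which is absurd. Hence $A(V_1)\subset\ker h_z$. As $u$ is arbitrary, $\ker h$ is locally a constant subspace. It is annihilated by $df$, so it lies in the vertex of $f$, which is $0$.
\end{proof}

\begin{prop}
The orbit $O$ is a symmetric cone containing $C_1$, and $\Aut^0(O)=\R_{>0}\cdot G_1(\R)^0$.
\end{prop}

\begin{proof}
The Riemannian metric $h$ on $O$ is homogeneous, hence complete. If $f$ were non-zero at a point of $\partial O$, then $h$ would be bounded nearby and some segment would leave $O$ after finite length. So $O$ is a connected component of $\{f\neq0\}$. It is therefore semi-algebraic and contains $C_1$.

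The set of $(a,b)\in O\times O$ with $[a,b]\subset O$ is open. It is also closed, because $F\le\max(F(a),F(b))$ on such a segment. So $O$ is convex. If $O$ contained a line, it would contain the parallel line through each of its points. A positive log-concave polynomial on a line is constant, so this direction would lie in the vertex of $f$. Thus $O$ is a proper cone.

Its walls $\psi$ divide $f$. By Lemmas \ref{walls} and \ref{quot}, $V_1$ embeds in the sum of the irreducible modules $V/V_\psi$. Hence $G_1$ is reductive, and Theorem \ref{KV} applies.
\end{proof}

Write $O=O_1\oplus\dots\oplus O_d$ with $O_j\subset E_j$ irreducible. By Proposition \ref{prehom} and \S\ref{symm}, the irreducible factors of $f$ are the determinants of the $O_j$. We number them so that $\phi$ is the first. The Galois group permutes these forms transitively. So it also permutes the $E_j$ transitively, each being the intersection of the vertices of the other determinants, and the $O_j$ have a common rank $r$.

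\subsection{Filling the symmetric cone}

Put $S=G_1(\R)^0$ and $\Theta=S\cap\GL(L_1)$, so that $\Gamma_1\subset\Theta$. Since $G_1$ has no non-trivial character over $\Q$, the group $\Theta$ is a lattice in $S$ \cite{BHC}. It has finite index in $\Aut(O)\cap\GL(L_1)$.

\begin{lemma}\label{cosets}
For $o\in O\cap L_1$, the set of $\theta\in\Theta$ with $\theta o\in C_1$ is a finite union of cosets $\Gamma_1\theta_i$.
\end{lemma}

\begin{proof}
The stabiliser of $o$ in $\Theta$ is finite and $C_1\subset\Gamma_1\Pi_1$, so it suffices to show that $\Theta o\cap\Pi_1$ is finite. The monoid $L_1\cap\Pi_1$ is finitely generated. By Dickson's lemma, an infinite subset of it contains points $p\ne p'$ with $p'-p\in\Pi_1\subset\ol O$. If $p\in O$ this gives $f(p')>f(p)$, whereas $f$ is constant on $\Theta o$.
\end{proof}

Once we know that $C_1=O$, this lemma shows that $\Gamma_1$ has finite index in $\Theta$. So the following two lemmas complete the proof of Theorem \ref{round}.

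\begin{lemma}
If $r=1$ then $C_1=O$.
\end{lemma}

\begin{proof}
Here $O=\R_{>0}^d$, in Galois conjugate coordinates. A non-zero rational vector has no zero coordinate, so $\Pi_1\setminus\{0\}\subset O$. Take logarithms coordinatewise, and let $Y\subset\R^d$ be the span of $\log(\R_{>0}\Gamma_1)$. Then $\log C_1$ lies within a bounded distance of $Y$.

Fix $z\in C_1$. For $a\in Y$ and $t>0$ choose $g_t\in\R_{>0}\Gamma_1$ with $\log g_t=ta+O(1)$. The point $z+g_tz\in C_1$ has logarithm $t\max(a,0)+O(1)$, so $\max(a,0)\in Y$. Now $Y$ contains the constant vectors. By the Zariski density of $\Gamma_1$ in $G_1$, it also contains a vector $a$ with distinct coordinates. The vectors $\max(a-b,0)$, with $b$ constant, then span $\R^d$, so $Y=\R^d$. Hence the rays through $\Gamma_1z$ accumulate at every coordinate axis, and $\ol{C_1}=\ol O$.
\end{proof}

\begin{lemma}
If $r\ge2$ then $C_1=O$.
\end{lemma}

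\begin{proof}
Let $S_j\subset S$ be the simple factor acting on $E_j$. We construct a finite measure on $\Gamma_1\backslash S$ which is invariant under all the $S_j$, and then use recurrence.

Choose a wall point of $\phi$ at which $df\ne0$, and let $x=(x_1,\dots,x_d)\in\partial O$ be its image. Then $x_1$ has rank $r-1$, and $x_j\in O_j$ for $j>1$. Near the wall point $C$ is the set $\{\phi>0\}$, so there is an open conical neighbourhood $B$ of $x$ with $B\cap O\subset C_1$. Let $c$ be the primitive idempotent of $E_1$ orthogonal to $x_1$, and extend $b_c(t)$ by the identity on the other summands. As $t\to+\infty$ the maps $b_c(-t)$ converge to a projection $q$ with $q(x+c)=x$. Since $x+c\in O$, we can choose $o\in O\cap L_1$ with $q(o)\in B$.

Let $a_t\in S$ be the positive multiple of $b_c(-t)$ with determinant one. If $N$ is a small compact neighbourhood of $1$ in $S$, then for all large $t$
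\begin{equation}\label{thick}
Na_tN^{-1}o\subset B\cap O\subset C_1 .
\end{equation}
Consider
$$I(t)=\sum_{\theta\in\Theta}\vol(\theta N\cap Na_t).$$
This is the diagonal matrix coefficient of the function $\sum_\theta1_{\theta N}$ in $L^2(\Theta\backslash S)$. That function is not orthogonal to the constants, so by the mean ergodic theorem the averages of $I$ over long intervals $[0,t]$ have a positive limit. On the other hand, \eqref{thick} and Lemma \ref{cosets} give, for large $t$,
$$I(t)=\sum_i\sum_{\gamma\in\Gamma_1}\vol(\gamma\theta_iN\cap Na_t),$$
a finite sum of matrix coefficients of $L^2(\Gamma_1\backslash S)$. By the mean ergodic theorem again, this space contains a vector $\Phi\ne0$ fixed by all $a_t$. By Mautner's lemma \cite{BM}, $\Phi$ is fixed by the subgroups expanded and contracted by $a_t$, and these generate $S_1$. So the finite measure $\nu=|\Phi|^2dg$ on $\Gamma_1\backslash S$ is $S_1$-invariant.

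Regard $\Phi$ as an element of $L^2_{\rm loc}(S)$, and let $M$ be its stabiliser under left translation. This closed subgroup contains $\Gamma_1$, and it contains $S_1$ because $S_1$ is normal. Its Lie algebra is an ideal, as $\Gamma_1$ is Zariski dense. By Poincar\'e recurrence for an unbounded one-parameter subgroup of $S_1$, there are $g\in S$, $\gamma_k\in\Gamma_1$ and $s_k\to\infty$ in $S_1$ with $\gamma_kgs_k\to g$. Thus $\gamma_k\cdot gs_kg^{-1}\to1$ in $M$. For large $k$ it follows that $\gamma_k\in M^0$, and that $\gamma_k$ is not a scalar on $E_1$. Being rational, $\gamma_k$ is then not a scalar on any $E_j$. So the Lie algebra of $M$ projects non-trivially to each simple factor, and therefore contains it. We conclude that $\nu$ is invariant under every $S_j$.

Now let $c$ be any primitive idempotent of any $E_j$. Let $s_t\in S_j$ act on $E_j$ as $b_c(t)$ rescaled to determinant one. For every $z\in O$ the ray through $s_tz$ tends to the ray through $c$ as $t\to+\infty$. For $\nu$-almost every $g$, recurrence gives $\gamma_k\in\Gamma_1$ and $t_k\to+\infty$ with
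$$\eta_k:=s_{t_k}g^{-1}\gamma_kg\to1 .$$
Then $s_{t_k}(g^{-1}C_1)=\eta_k(g^{-1}C_1)$, and in the limit $c\in g^{-1}\ol{C_1}$. A single $g$ works for a countable dense set of such $c$. So $g^{-1}\ol{C_1}$ contains every extreme ray of $\ol O$, and $C_1=O$.
\end{proof}

\section{Application to nef cones}

Let $(X,\Delta)$ be as in Theorem \ref{CY}, with $\dim X=n$. The cone conjecture asserts that $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain on the cone of effective nef classes \cite{TOT}. So the ample cone $C\subset N^1(X)_\R$ is of polyhedral type for the image $\Gamma$ of this group.

\begin{proof}[Proof of Theorem \ref{CY}]
The form $P(D)=D^n$ is rational and $\Gamma$-invariant. It is positive on $C$, and log-concave there by the Khovanskii--Teissier inequalities (\cite{LAZ}, \S1.6). Apply Theorem \ref{round} to each of the finitely many walls $\phi_j$ dividing $P$. This gives rational quotient maps $\pi_j$ such that $O_j=\pi_j(C)$ is symmetric. Let $K$ be the set of $D$ with $\pi_j(D)\in\ol{O_j}$ for all $j$ and $D\cdot R\ge0$ for all rational curves $R$. It is closed and convex and contains $C$. By Lemma \ref{dense}, it is enough to show that its interior misses a dense subset of $\partial C$.

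Suppose that $D\in\partial C$ has $D^n>0$; here we follow \cite{KAW1}. Then $D$ is big, so $D\equiv A+A'+Z$ with $A,A'$ ample and $Z$ effective, where $A$ and $Z$ may be taken rational. For small $\epsilon>0$ the pair $(X,\Delta+\epsilon Z)$ is klt. By the cone theorem (\cite{KM}, Theorem 3.7), the closed cone of curves is generated by the classes on which $A+Z$ is non-negative, together with finitely many rational curves. The class $D$ is positive on non-zero classes of the first kind. As it is not ample, $D\cdot R=0$ for one of the rational curves $R$. So $D$ is not interior to $K$.

The wall points of $\phi_j$ map to $\partial O_j$, so they are not interior to $K$ either. Taken over all $j$, they are dense in the interior of $\{P=0\}\cap\partial C$ in $\partial C$. Together with the points where $P>0$, they therefore form a dense subset of $\partial C$.
\end{proof}

\begin{cor}
In the situation of Theorem \ref{CY}, suppose that the nef cone is definable in an o-minimal structure, or that $X$ contains no rational curve. Then the ample cone is the direct sum of a rational polyhedral cone and a symmetric cone.
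\end{cor}

\begin{proof}
If there is no rational curve, the nef cone is semi-algebraic by Theorem \ref{CY}. In both cases Theorem \ref{tame} applies.
\end{proof}

\end{document}
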